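\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathbb O}
\newcommand{\TT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\n}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\mat}{\mathrm{mat}}
\newcommand{\new}[1]{\textbf{#1}}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Smooth tableau strata for Mirkovi\'c--Vilonen cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

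\begin{document}

\begin{abstract}
Dranowski attached to each semi-standard Young tableau a locally closed set of matrices, and showed that its unique top-dimensional component is dense in a Mirkovi\'c--Vilonen (MV) cycle for $GL_m$. We extend the construction to all weights and to all reductive groups with no factor of type $E_8$, $F_4$ or $G_2$. The resulting strata are smooth and irreducible. They partition the intersection of a spherical orbit with a semi-infinite orbit, with one stratum for each MV cycle, and the Lusztig datum of the cycle can be read from the tableau. In each excluded type we give an intersection that has no such partition. We also settle Dranowski's conjecture on her strata.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
The two main theorems of \cite{Dra} concern $GL_m$ and a dominant weight. They attach a set of matrices to a semi-standard Young tableau, show that this set has exactly one component of largest dimension, and match that component with the MV cycle that has the Lusztig datum of the tableau. We prove a stronger statement, with smooth irreducible strata, for all weights and for exactly those reductive groups for which it can hold.

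Let $G$ be a connected complex reductive group. We assume that its centre is connected. Nothing is lost, since the varieties below do not change on passing to the adjoint group. Fix a Borel subgroup $B=TU$, with opposite unipotent subgroup $U_-$, Weyl group $W$, and half sum of positive roots $\rho$. Coweights are ordered by dominance.

Put $\cO=\CC[[t]]$, $\cK=\CC(\!(t)\!)$, $\Gr=G(\cK)/G(\cO)$ and $L_\nu=t^\nu G(\cO)$. For a dominant coweight $\lambda$ and any coweight $\mu$, put
\[
\Gr^\lambda=G(\cO)L_\lambda,\qquad S^\mu_-=U_-(\cK)L_\mu,\qquad M^\lambda_\mu=\Gr^\lambda\cap S^\mu_- .
\]
All varieties are given their reduced structure. The variety $M^\lambda_\mu$ is empty unless $\mu\le\lambda$. The closures of its irreducible components are the \new{MV cycles} of coweight $(\lambda,\mu)$ \cite{MV}.

Let $(\alpha_1,\dots,\alpha_r)$ be a sequence of distinct simple roots. For $0\le k\le r$, let $G_k$ be the Levi subgroup with simple roots $\alpha_1,\dots,\alpha_k$, let $W_k$ be its Weyl group, and put $\Lambda_k=\sum_{i\le k}\NN\alpha_i^\vee$. Call the sequence \new{admissible} if, for every $k$, the coefficient of $\alpha_k$ in each positive root of $G_k$ is at most $1$.

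A set of simple roots has an admissible enumeration exactly when its diagram has no component of type $E_8$, $F_4$ or $G_2$. Indeed, these are the connected diagrams whose highest root has no coefficient $1$, and they do not occur inside the others. So one can remove nodes of coefficient $1$ one at a time and number them backwards.

Fix an admissible sequence. Choose coweights $\omega_k$ that pair to $1$ with $\alpha_k$ and to $0$ with all other simple roots of $G$. Then $\omega_k$ is minuscule for $G_k$ and central in $G_{k-1}$. The \new{letters of level $k$} are the elements of
\[
\cA_k=W_k(-\omega_k)\setminus\{-\omega_k\}.
\]
If $e\in\cA_k$, then $e+\omega_k\in\Lambda_k\setminus\Lambda_{k-1}$. A \new{tableau} of shape $\lambda$ and weight $\mu$ is a word $\tau=e_1\cdots e_n$, with $e_j\in\cA_{k_j}$, such that
\begin{enumerate}
\item[(T1)] $k_1\le\dots\le k_n$, and $e_j\le e_{j+1}$ whenever $k_j=k_{j+1}$;
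\item[(T2)] $\lambda^j:=\lambda-e_{j+1}-\dots-e_n$ is dominant for $0\le j\le n$;
\item[(T3)] $\lambda-\mu=\sum_j(e_j+\omega_{k_j})$.
\end{enumerate}
Write $\cT(\lambda)_\mu$ for the finite set of such words. Put $\gamma^j=\omega_{k_{j+1}}+\dots+\omega_{k_n}$. Then $\tau^j=e_1\cdots e_j$ is a tableau of shape $\lambda^j$ and weight $\mu+\gamma^j$.

\begin{example}\label{ex:gl}
For $GL_m$, with standard coweights $z_i$, take $\alpha_k=z_k-z_{k+1}$ and $\omega_k=-(z_{k+1}+\dots+z_m)$. The letters of level $k$ are $z_a+z_{k+2}+\dots+z_m$ for $a\le k$. Such a letter stands for an entry $k+1$ in row $a$, and we recover semi-standard Young tableaux (see Section~\ref{s:typeA}). For $m=3$, the tableau with rows $112$ and $23$ is the two-letter word $(z_1+z_3)(z_2)$.
\end{example}

\begin{example}\label{ex:so}
For $SO_5$ take $\alpha_1=z_2$, $\alpha_2=z_1-z_2$, $\omega_1=(1,1)$ and $\omega_2=(1,0)$. Then $\cA_1=\{(-1,1)\}$ and $\cA_2=\{(0,-1)<(0,1)<(1,0)\}$. In weight $0$, the only tableau of shape $(1,1)$ is $(0,1)$. The tableaux of shape $(2,0)$ are $(1,0)$ and $(-1,1)(0,-1)(0,-1)$.
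\end{example}

If $\gamma$ is dominant, then $t^{-\gamma}U_-(\cO)t^\gamma\subset U_-(\cO)$. So there is a well-defined morphism
\[
f_\gamma:S^\mu_-\to S^{\mu+\gamma}_-,\qquad uL_\mu\mapsto uL_{\mu+\gamma}\quad(u\in U_-(\cK)),
\]
and $f_\gamma f_{\gamma'}=f_{\gamma+\gamma'}$. These maps take the place of passing to a top left submatrix. The \new{stratum} of $\tau\in\cT(\lambda)_\mu$ is the locally closed set
\begin{equation}\label{eq:X}
X_\tau=\{y\in M^\lambda_\mu: f_{\gamma^j}(y)\in\Gr^{\lambda^j}\text{ for }0\le j\le n\}.
\end{equation}
Let $Z_\tau$ be its closure in $\Gr$.

\begin{maintheorem}\label{thm:A}
Let $(\alpha_1,\dots,\alpha_r)$ be admissible, let $\lambda$ be dominant, and let $\lambda-\mu\in\Lambda_r$.
\begin{enumerate}
\item $M^\lambda_\mu$ is the disjoint union of the $X_\tau$ for $\tau\in\cT(\lambda)_\mu$. Each $X_\tau$ is smooth and irreducible of dimension $\langle\rho,\lambda-\mu\rangle$. Hence $\tau\mapsto Z_\tau$ is a bijection from $\cT(\lambda)_\mu$ to the MV cycles of coweight $(\lambda,\mu)$.
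\item For $n\ge1$, the map $f_{\omega_{k_n}}:X_\tau\to X_{\tau^{n-1}}$ is a Zariski locally trivial fibration. Its fibre is the intersection of a parabolic orbit with a big cell in a cominuscule flag variety.
\item There is a total order $\prec$ on $\cT(\lambda)_\mu$ such that $X_\tau=(Z_\tau\cap M^\lambda_\mu)\setminus\bigcup_{\sigma\prec\tau}Z_\sigma$.
\end{enumerate}
\end{maintheorem}

The theorem covers all pairs $(\lambda,\mu)$ in the classical types and in types $E_6$ and $E_7$. In types $E_8$, $F_4$ and $G_2$ it covers the pairs for which $\lambda-\mu$ omits a simple coroot.

Next we identify the cycle $Z_\tau$. By Lemma~\ref{lem:levi} below, we may assume for this purpose that $G=G_r$. Let $\be$ be a word in $W_k(-\omega_k)$ and let $i\le k$. Give each letter $e$ the sign $\langle\alpha_i,e\rangle\in\{+1,0,-1\}$, and match plus signs with later minus signs as one matches brackets. Let $\varphi_i(\be)$ be the number of unmatched plus signs. Let $R_i\be$ be the word obtained by applying $s_i$ to each letter that carries an unmatched minus sign.

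Let $w_0^k$ be the longest element of $W_k$. For each $k$, choose a reduced word $(i_1,\dots,i_p)$ for $w_0^{k-1}w_0^k$. The roots $\beta_l=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$ are the positive roots of $G_k$ that are not roots of $G_{k-1}$. Listing them for $k=r,r-1,\dots,1$ gives the order on positive roots attached to a reduced word for $w_0$.

\begin{maintheorem}\label{thm:B}
Let $\tau_{[k]}$ be the subword of $\tau$ formed by its letters of level $k$. For the order just described, the Lusztig datum of $Z_\tau$ is given, at the roots $\beta_l$ belonging to level $k$, by
\[
n_{\beta_l}(Z_\tau)=\varphi_{i_l}\bigl(R_{i_{l-1}}\cdots R_{i_1}\tau_{[k]}\bigr).
\]
\end{maintheorem}

One would like Theorem~\ref{thm:A} for every group. This is impossible, however the strata are defined.

\begin{maintheorem}\label{thm:C}
The following conditions on $G$ are equivalent.
\begin{enumerate}
\item[(a)] $G$ has no simple factor of type $E_8$, $F_4$ or $G_2$.
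\item[(b)] Every $M^\lambda_\mu$ is a finite disjoint union of smooth irreducible locally closed subvarieties of dimension $\langle\rho,\lambda-\mu\rangle$.
\item[(c)] Every point of every $M^\lambda_\mu$ is a smooth point of some irreducible component.
\end{enumerate}
\end{maintheorem}

The counterexample in each excluded type is $M^{\theta^\vee}_0$, where $\theta$ is the highest root. We do not determine which other pairs $(\lambda,\mu)$ fail in those three types.

\subsection{Applications and relation to other work}

\subsubsection{Generalized orbital varieties}
Write $X^\mat_\tau$ for the matrix stratum of \cite{Dra}, and $\tau-\boxed{m}$ for $\tau$ with its rightmost entry $m$ removed. Conjecture~1 of \cite{Dra} has three parts: the restriction map $X^\mat_\tau\to X^\mat_{\tau-\boxed{\scriptstyle m}}$ is a trivial fibration; $X^\mat_\tau$ is irreducible; and the closure of $X^\mat_\tau$ is the product of the closure of $X^\mat_{\tau-\boxed{\scriptstyle m}}$ with an affine space. Irreducibility is stated again as an expectation in \cite[Remark 6.7]{BDK}.

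\begin{corollary}\label{cor:A}
The Mirkovi\'c--Vybornov isomorphism carries $X^\mat_\tau$ onto $X_\tau$. Hence $X^\mat_\tau$ is smooth and irreducible. The restriction map is a Zariski locally trivial fibration. If the rightmost $m$ is in row $a$, its fibre is $\CC^{m-a}$ or the complement of a linear subspace in $\CC^{m-a}$. The first and third parts of the conjecture are false in general.
\end{corollary}

\subsubsection{Other decompositions}
The prototype is Spaltenstein's partition of a type $A$ Springer fibre \cite{Spa}. Gaussent and Littelmann \cite{GL} decompose $M^\lambda_\mu$ in all types by galleries. If $\lambda$ is a sum of minuscule coweights, their pieces are open in affine spaces and there is one for each cycle. So the existence of a smooth partition for such $\lambda$, in particular for $GL_m$, is implicit in their work. For general $\lambda$ they also obtain pieces of smaller dimension, as do the cellular pavings of \cite{CHS,Hai23}. Theorem~\ref{thm:A} has no such pieces and no hypothesis on $\lambda$. Kamnitzer's strata \cite{Kam} are in bijection with MV cycles in all types, but they partition intersections of two semi-infinite orbits.

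Moving by one minuscule step at a time is the method of Haines \cite{Hai06}; see also \cite{NP,FKK}. Lemma~\ref{lem:orbits} is the standard computation behind that method. We take the steps along a ray towards infinity, as in the box-by-box induction of \cite{Dra}, so that $\lambda$ need not be built from minuscule coweights.

\subsubsection{Patterns and Lusztig data}
The words $\tau_{[k]}$ are multichains in minuscule lattices, or equivalently reverse plane partitions. These are familiar from \cite{Pro,Lit,GPT,DEKM}, and we claim no novelty for them as a way to count weight multiplicities. The $R_i$ are maximal powers of Kashiwara's raising operators. The formula of Theorem~\ref{thm:B} is modelled on those of Morier-Genoud \cite{MG} and Ehrig \cite{Ehr}. Dense subsets of MV cycles like the one in Proposition~\ref{prop:dense} appear in \cite{BG}. We give direct proofs.

\subsubsection{Minimal orbital varieties}
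The counterexamples in Theorem~\ref{thm:C} are unions of orbital varieties of the minimal nilpotent orbit. Smoothness of orbital varieties, including these, is studied by Fresse and Melnikov \cite{FM}, and its failure in type $G_2$ was already known. We include a uniform argument for the three types.

\section{Tableau strata}

Let $\Gr_k\subset\Gr$ be the affine Grassmannian of $G_k$. Put $\Gr_k^\lambda=G_k(\cO)L_\lambda$, $U_k=U\cap G_k$ and $U_{k,-}=U_-\cap G_k$. Let $N_k$ be the unipotent radical of the parabolic subgroup $G_kU_-$.

Each $N_k(\cK)$-orbit in $\Gr$ contains exactly one point of $\Gr_k$. For $y\in S^\mu_-$ call this point $\pi_k(y)$. It lies in $U_{k,-}(\cK)L_\mu$. If $\gamma$ is dominant and central in $G_k$, and $u\in N_k(\cK)$, then
\begin{equation}\label{eq:flow}
y=u\,\pi_k(y)\quad\Longrightarrow\quad f_\gamma(y)=u\,t^\gamma\pi_k(y).
\end{equation}

\subsection{Reduction to a Levi subgroup}
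The following fact is standard.

\begin{lemma}\label{lem:levi}
If $\lambda-\mu\in\Lambda_k$, then $M^\lambda_\mu=\Gr_k^\lambda\cap\, U_{k,-}(\cK)L_\mu$. In particular $M^\lambda_\lambda=\{L_\lambda\}$.
\end{lemma}

\begin{proof}
The right side is contained in the left. For the converse, let $\eta$ be the sum of the positive roots that are not roots of $G_k$. It is a dominant weight with stabilizer $W_k$, and $\langle\eta,\lambda\rangle=\langle\eta,\mu\rangle$. Let $v$ be a highest weight vector in the irreducible module $V$ of highest weight $\eta$.

Take $y=t^\mu uL_0\in M^\lambda_\mu$, with $u\in U_-(\cK)$. Write $u^{-1}=u'u''$ with $u'\in N_k(\cK)$ and $u''\in U_{k,-}(\cK)$. The element $u^{-1}t^{-\mu}$ lies in $G(\cO)t^{-\lambda}G(\cO)$, so it maps $V\otimes\cO$ into $t^{-\langle\eta,\lambda\rangle}V\otimes\cO$. It sends $v$ to $t^{-\langle\eta,\mu\rangle}u'v$. Hence $u'v\in V\otimes\cO$. The orbit map $N_k\to V$ at $v$ is a closed embedding, so $u'\in N_k(\cO)$. Therefore $y=t^\mu(u'')^{-1}L_0$ lies in $U_{k,-}(\cK)L_\mu$.

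Let $y\in\Gr_k^\nu$, with $\nu$ dominant for $G_k$. Then $\nu\in W\lambda$, and $\nu-\mu$ is in the coroot lattice of $G_k$. So $\lambda-\nu\in\Lambda_k$. It follows that $\langle\alpha,\nu\rangle\ge\langle\alpha,\lambda\rangle\ge0$ for each simple root $\alpha$ outside $G_k$. Thus $\nu$ is dominant, and $\nu=\lambda$.
\end{proof}

\subsection{One minuscule step}\label{ss:step}
In this subsection we work in the group $G_k$ and drop the index $k$. Thus $\omega$ is dominant and minuscule. Put $\cE=W(-\omega)$. Its least element is $-\omega$.

For minuscule $\delta$, the group $G(\cO)$ acts on $G(\cO)L_\delta=GL_\delta$ through $G$, and this orbit is a flag variety. Put $F=GL_{-\omega}$. Its $T$-fixed points are the $L_e$ for $e\in\cE$. Since the Bruhat order on a minuscule orbit is the dominance order \cite{Pro},
\begin{equation}\label{eq:bruhat}
L_{e'}\in\overline{BL_e}\iff e'\le e .
\end{equation}
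Let $\Omega_e\subset F$ be the open orbit of the stabilizer of $L_{-e}$ in $G$. This is the big cell centred at $L_e$, and a cocharacter of $T$ contracts it to $L_e$. In particular $\Omega_{-\omega}=U_-L_{-\omega}$.

For dominant $\nu$, let $Q_\nu\supset B$ be the stabilizer of $L_{-\nu}$ in $G$. Its Weyl group $W_\nu$ is the stabilizer of $\nu$, and $t^\nu Q_\nu t^{-\nu}\subset G(\cO)$.

\begin{lemma}\label{lem:orbits}
Let $\nu$ be dominant, and let $F'$ be $F$ or $GL_\omega$.
\begin{enumerate}
\item Each $Q_\nu$-orbit in $F'$ contains a unique point $L_\delta$ with $\nu+\delta$ dominant. That orbit equals $\{z\in F':t^\nu z\in\Gr^{\nu+\delta}\}$, and $UL_\delta$ is open and dense in it.
\item Let $e,e'\in\cE$, with $\nu+e$ dominant. Then $\dim Q_\nu L_e=\langle\rho,e+\omega\rangle$, and $Q_\nu L_e$ meets $\Omega_{e'}$ if and only if $e'\le e$.
\end{enumerate}
\end{lemma}

\begin{proof}
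(1) By the Bruhat decomposition, each orbit contains a unique $L_\delta$ with $\delta$ dominant for $W_\nu$. Since $\delta$ is minuscule, this condition holds exactly when $\nu+\delta$ is dominant. We have $t^\nu Q_\nu L_\delta\subset G(\cO)L_{\nu+\delta}$, and different orbits give different $\nu+\delta$. This proves the description of the orbit.

The weights of the tangent space to $Q_\nu L_\delta$ at $L_\delta$ are the roots $\alpha$ of $Q_\nu$ with $\langle\alpha,\delta\rangle=1$. All of them are positive, because $\delta$ is dominant for $W_\nu$. So $UL_\delta$ is open in the orbit.

(2) Let $d_\pm$ be the number of positive roots with $\langle\alpha,e\rangle=\pm1$. Then $d_+-d_-=\langle2\rho,e\rangle$ and $d_++d_-=\langle2\rho,\omega\rangle$. The dimension is $d_+=\langle\rho,e+\omega\rangle$.

The set $\Omega_{e'}$ is open and is contracted to $L_{e'}$ by a cocharacter of $T$. So it meets the $T$-stable set $Q_\nu L_e$ exactly when $L_{e'}$ lies in $\overline{Q_\nu L_e}=\overline{BL_e}$. Now use \eqref{eq:bruhat}.
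\end{proof}

The fibres of $f_\omega$ turn out to depend only on two consecutive steps.

\begin{lemma}\label{lem:fib}
Let $e,e'\in\cE$, and suppose that $\nu$, $\nu+e$ and $\nu-e'$ are dominant. Let $Y\subset M^\nu_{\mu+\omega}$ be locally closed, with $f_\omega(Y)\subset\Gr^{\nu-e'}$. Then
\[
f_\omega:\{y\in M^{\nu+e}_\mu:f_\omega(y)\in Y\}\to Y
\]
is Zariski locally trivial, with fibre $Q_\nu L_e\cap\Omega_{e'}$. If $g\in G(\cO)t^\nu$ and $gL_0\in Y$, then the fibre over $gL_0$ is open in $gQ_\nu L_e$.
\end{lemma}

\begin{proof}
Let $y'=uL_{\mu+\omega}\in Y$, with $u\in U_-(\cK)$, and put $g_0=ut^{\mu+\omega}$. Then $g_0L_0=y'$ and $g_0L_\omega=f_\omega(y')$. The preimage of $y'$ in $S^\mu_-$ is
\[
f_\omega^{-1}(y')=g_0U_-(\cO)L_{-\omega}=g_0\Omega_{-\omega}.
\]
Suppose that $g\in G(\cK)$ satisfies
\begin{equation}\label{eq:frame}
gL_0=y',\qquad gL_{-e'}=f_\omega(y').
\end{equation}
Then $g_0^{-1}g$ lies in $G(\cO)$ and carries $L_{-e'}$ to $L_\omega$. So it carries $\Omega_{e'}$ to $\Omega_{-\omega}$, and $f_\omega^{-1}(y')=g\Omega_{e'}$.

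We now choose such a $g$ algebraically, locally on $Y$. The orbit map $G(\cO)\to\Gr^\nu$ has Zariski local sections \cite[\S2.2]{Hai06}. So locally $y'=h(y')L_\nu$ for a morphism $h$ to $G(\cO)$. The point $t^{-\nu}h(y')^{-1}f_\omega(y')$ lies in $GL_\omega$. By Lemma~\ref{lem:orbits}(1), it lies in $Q_\nu L_{-e'}$.

The orbit map $Q_\nu\to Q_\nu L_{-e'}$ has a section over the open cell $UL_{-e'}$, and hence over each translate of that cell. So locally the point is $q(y')L_{-e'}$ for a morphism $q$ to $Q_\nu$. Then $g=ht^\nu q$ lies in $G(\cO)t^\nu$ and satisfies \eqref{eq:frame}.

For any $g\in G(\cO)t^\nu$, Lemma~\ref{lem:orbits}(1) gives $gF\cap\Gr^{\nu+e}=gQ_\nu L_e$. Therefore $(y',z)\mapsto g(y')z$ is a local trivialization with fibre $Q_\nu L_e\cap\Omega_{e'}$. Its inverse is $y\mapsto(f_\omega(y),\,g(f_\omega(y))^{-1}y)$. The last assertion follows because $gF$ depends only on $gL_0$.
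\end{proof}

\subsection{Irreducibility of \texorpdfstring{$X_\tau$}{X}}
We return to the group $G$.

\begin{proposition}\label{prop:irr}
Let $\tau=e_1\cdots e_n\in\cT(\lambda)_\mu$, with $n\ge1$. Put $k=k_n$, $e=e_n$ and $\nu=\lambda-e$. Let $e'=e_{n-1}$ if $n\ge2$ and $k_{n-1}=k$, and let $e'=-\omega_k$ otherwise. Then $f_{\omega_k}:X_\tau\to X_{\tau^{n-1}}$ is Zariski locally trivial with fibre $Q_\nu L_e\cap\Omega_{e'}$, formed in $G_k$.

Consequently every $X_\tau$ is smooth and irreducible of dimension $\langle\rho,\lambda-\mu\rangle$.
\end{proposition}

\begin{proof}
By \eqref{eq:X}, $X_\tau=\{y\in M^\lambda_\mu:f_{\omega_k}(y)\in X_{\tau^{n-1}}\}$. By (T3) and Lemma~\ref{lem:levi}, we may work in $G_k$.

We check that $f_{\omega_k}(X_{\tau^{n-1}})\subset\Gr_k^{\nu-e'}$. If $e'=e_{n-1}$, this follows from \eqref{eq:X} and Lemma~\ref{lem:levi}. Otherwise $X_{\tau^{n-1}}\subset\Gr_{k-1}^\nu$ by Lemma~\ref{lem:levi}, and there $f_{\omega_k}$ is multiplication by $t^{\omega_k}$, by \eqref{eq:flow}. So Lemma~\ref{lem:fib} applies.

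We have $e'\le e$ by (T1). By Lemma~\ref{lem:orbits}(2), the fibre is a nonempty open subset of an orbit of a connected group, and its dimension is $\langle\rho,e+\omega_k\rangle$. Here we use that the half sums of positive roots of $G$ and $G_k$ agree on $\Lambda_k$. The stratum of the empty word is a point. The last claim now follows by induction on $n$ and (T3).
\end{proof}

\subsection{Decomposing \texorpdfstring{$M^\lambda_\mu$}{M}}
It remains to see that every point determines a tableau.

\begin{lemma}\label{lem:letter}
Let $\lambda-\mu\in\Lambda_k\setminus\Lambda_{k-1}$ and $y\in M^\lambda_\mu$. There is a unique $e\in\cA_k$ such that $\lambda-e$ is dominant and $f_{\omega_k}(y)\in\Gr^{\lambda-e}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levi} we may work in $G_k$. Put $\omega=\omega_k$ and $y_j=f_{j\omega}(y)$. Let $y_j\in\Gr_k^{\nu_j}$, with $\nu_j$ dominant for $G_k$, so that $\nu_0=\lambda$. If $y_j=gL_0$ with $g\in G_k(\cK)$, then $y_{j+1}\in gG_kL_\omega$. So Lemma~\ref{lem:orbits}(1) gives $\nu_{j+1}=\nu_j-c_j$ for some $c_j\in W_k(-\omega)$. Lemma~\ref{lem:fib} for $Y=\{y_{j+1}\}$, together with Lemma~\ref{lem:orbits}(2), gives $c_{j+1}\le c_j$.

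Suppose that $c_0=-\omega$. Then every $c_j$ equals $-\omega$, so $\nu_j=\lambda+j\omega$. Write $y=u\,\pi_{k-1}(y)$ with $u\in(N_{k-1}\cap G_k)(\cK)$. Let $\pi_{k-1}(y)\in\Gr_{k-1}^\nu$, with $\nu$ dominant for $G_{k-1}$.

The elements $t^{-j\omega}ut^{j\omega}$ tend to $1$ in the $t$-adic topology, so they fix $\pi_{k-1}(y)$ for large $j$. By \eqref{eq:flow}, $y_j=t^{j\omega}\pi_{k-1}(y)$ for large $j$. As $\nu+j\omega$ is then dominant for $G_k$, we get $\nu=\lambda$. But $\nu-\mu$ is in the coroot lattice of $G_{k-1}$, and $\lambda-\mu$ is not. This is a contradiction.

Thus $e=c_0$ is a letter. Since $-e\in\omega-\Lambda_k$, it satisfies $\langle\alpha,-e\rangle\ge0$ for each simple root $\alpha$ outside $G_k$. So $\lambda-e$ is dominant for $G$. Uniqueness is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We show that each $y\in M^\lambda_\mu$ lies in exactly one $X_\tau$, by induction on the height of $\lambda-\mu$. If $\lambda=\mu$, the only tableau is the empty word, and its stratum is $M^\lambda_\lambda$.

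Otherwise let $\lambda-\mu\in\Lambda_k\setminus\Lambda_{k-1}$, and take $e$ from Lemma~\ref{lem:letter}. By induction, $y'=f_{\omega_k}(y)$ lies in $X_\sigma$ for a unique $\sigma\in\cT(\lambda-e)_{\mu+\omega_k}$. By (T3), the letters of $\sigma$ have level at most $k$. If the last letter $e'$ of $\sigma$ has level $k$, then $e'\le e$, by Lemma~\ref{lem:fib} for $Y=\{y'\}$ and Lemma~\ref{lem:orbits}(2). So $\sigma e$ is a tableau, and $y\in X_{\sigma e}$.

Conversely, suppose $y\in X_\tau$. The last letter of $\tau$ has level $k$ by (T1) and (T3). It equals $e$ by Lemma~\ref{lem:letter}, and then $\tau=\sigma e$. Together with Proposition~\ref{prop:irr}, this proves (1) and (2).

For (3), fix a linear extension of $\le$ on each $\cA_k$. Given $\sigma\ne\tau$ in $\cT(\lambda)_\mu$, remove their longest common final segment. Two nonempty tableaux remain, of the same shape $\nu$ and the same weight. Their last letters $e_\sigma\ne e_\tau$ therefore have the same level. Put $\sigma\prec\tau$ if $e_\sigma$ comes after $e_\tau$. This is a lexicographic total order.

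There is a dominant $\gamma$ with $f_\gamma(X_\sigma)\subset\Gr^{\nu-e_\sigma}$ and $f_\gamma(X_\tau)\subset\Gr^{\nu-e_\tau}$. If $X_\sigma$ meets $Z_\tau$, then $\Gr^{\nu-e_\sigma}$ meets the closure of $\Gr^{\nu-e_\tau}$. So $e_\sigma>e_\tau$, and $\sigma\prec\tau$. With (1), this gives (3).
\end{proof}

We record how the strata behave under $\pi_k$.

\begin{lemma}\label{lem:proj}
Let $\tau^j$ be the subword of $\tau$ formed by its letters of level at most $k$. For $y\in X_\tau$ we have $t^{\gamma^j}\pi_k(y)=f_{\gamma^j}(y)\in\Gr_k^{\lambda^j}$.
\end{lemma}

\begin{proof}
The point $f_{\gamma^j}(y)$ lies in $X_{\tau^j}$, which is contained in $\Gr_k^{\lambda^j}$ by Lemma~\ref{lem:levi}. The coweight $\gamma^j$ is central in $G_k$. So by \eqref{eq:flow}, the two points of $\Gr_k$ in the statement lie in one $N_k(\cK)$-orbit. Hence they are equal.
\end{proof}

\section{Lusztig data of Mirkovi\'c--Vilonen cycles}

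For $w\in W$, put $S^\nu_w=(wUw^{-1})(\cK)L_\nu$. For an irreducible variety $Z\subset\Gr$, let $\wt_w(Z)$ be the coweight $\nu$ for which $S^\nu_w\cap Z$ is dense in $Z$.

Fix a reduced word for $w_0$. Let $w$ and $ws_i$ be consecutive prefixes of it, and put $\beta=w\alpha_i$. The \new{Lusztig datum} of an MV cycle $Z$ is defined by
\[
\wt_w(Z)-\wt_{ws_i}(Z)=n_\beta(Z)\,\beta^\vee .
\]
Up to the choice of sign conventions this is the datum of \cite{Kam}, where it is shown to determine $Z$ up to translation.

\subsection{A dense subset of \texorpdfstring{$Z_\tau$}{Z}}
Put
\[
D_\tau=t^{\lambda^0}\,U_{k_1}t^{e_1}\cdots U_{k_n}t^{e_n}\subset G(\cK).
\]
Since all the $\lambda^j$ are dominant, $D_\tau\subset U_{k_n}(\cO)t^\lambda$ for $n\ge1$.

\begin{proposition}\label{prop:dense}
$Z_\tau$ is the closure of $D_\tau L_0$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear. Let $n\ge 1$, use the notation of Proposition~\ref{prop:irr}, and put $\sigma=\tau^{n-1}$. Let $D^\circ$ be the set of $g\in D_\sigma$ with $gL_0\in X_\sigma$. The stratum $X_\sigma$ is open in $Z_\sigma$. So by induction $D^\circ$ is the image of a dense open subset of $U_{k_1}\times\dots\times U_{k_{n-1}}$, and $D^\circ L_0$ is dense in $X_\sigma$.

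For $g\in D^\circ$, the fibre of $X_\tau\to X_\sigma$ over $gL_0$ is a nonempty open subset of $gQ_\nu L_e$, by Lemma~\ref{lem:fib}. By Lemma~\ref{lem:orbits}(1), it has the same closure as $gU_kL_e$. Hence $\overline{D_\tau L_0}=\overline{D^\circ U_kL_e}$ is the closure of the union of the fibres over a dense subset of $X_\sigma$. By local triviality, this closure is $Z_\tau$.
\end{proof}

\subsection{Words in a minuscule orbit}
In this subsection we again work in $G_k$ and drop the index. For any word $\be=e_1\cdots e_p$ in $\cE$, put $|\be|=\sum e_j$ and
\[
Y(\be)=\overline{Ut^{e_1}\cdots Ut^{e_p}L_0}.
\]
For minuscule $e$ we have $U(\cO)t^e\subset Ut^eU(\cO)$. So $Y(\be)$ is irreducible and $B(\cO)$-stable, and $Y(e\be)=\overline{B(\cO)t^eY(\be)}$.

Fix $i$, and let $P\supset B$ be the minimal parabolic subgroup for $\alpha_i$. For $h\ge0$, let $\Gamma_h$ be the group of $t^h\cO$-points of the root subgroup for $-\alpha_i$.

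\begin{lemma}\label{lem:rankone}
$\overline{\Gamma_0Y(\be)}=\overline{P(\cO)Y(\be)}=Y(R_i\be)$.
\end{lemma}

\begin{proof}
Let $K_h$ be the group of elements of $P(\cO)$ that lie in $B$ modulo $t^h$. Thus $K_0=P(\cO)$. Both $\Gamma_hB(\cO)$ and $B(\cO)\Gamma_h$ are dense in $K_h$. So $\overline{\Gamma_hY}=\overline{K_hY}$ for each $B(\cO)$-stable $Y$.

Define $R_{i,h}$ like $R_i$, but leave the first $h$ unmatched minus signs unchanged. For a letter $e$ with $c=\langle\alpha_i,e\rangle$, we have
\[
R_{i,h}(e\be)=\begin{cases}e\,R_{i,h+c}\be&\text{if }h+c\ge0,\\ (s_ie)\,R_{i,0}\be&\text{if }h=0\text{ and }c=-1.\end{cases}
\]
We prove that $\overline{K_hY(\be)}=Y(R_{i,h}\be)$ for all $h$, by induction on the length of the word. For the empty word both sides are $\{L_0\}$. Put $Y=Y(\be)$, so that $\overline{K_hY(e\be)}=\overline{K_ht^eY}$.

Suppose that $h+c\ge0$. Then $\Gamma_ht^e=t^e\Gamma_{h+c}$, so
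\[
\overline{K_ht^eY}=\overline{B(\cO)t^e\Gamma_{h+c}Y}=Y(e\,R_{i,h+c}\be).
\]

Suppose that $h=0$ and $c=-1$. Then $t^e\Gamma_0=\Gamma_1t^e$, so in $\overline{K_0t^eY}$ we may replace $Y$ by $Y'=\overline{\Gamma_0Y}=Y(R_{i,0}\be)$. The variety $Y'$ is $K_0$-stable, and $K_0$ contains a lift of $s_i$. Hence
\[
\overline{K_0t^eY}=\overline{K_0t^{s_ie}Y'}=\overline{B(\cO)t^{s_ie}\Gamma_1Y'}=Y((s_ie)\,R_{i,0}\be).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $(i_1,\dots,i_l)$ be a reduced word, and put $v_j=s_{i_1}\cdots s_{i_j}$. Then
\[
\wt_{v_{l-1}}Y(\be)-\wt_{v_l}Y(\be)=\varphi_{i_l}(R_{i_{l-1}}\cdots R_{i_1}\be)\;v_{l-1}\alpha_{i_l}^\vee .
\]
\end{lemma}

\begin{proof}
By the definition of $Y(\be)$, we have $\wt_1Y(\be)=|\be|$. If $s_iv>v$, then $-\alpha_i$ is a root of $(s_iv)U(s_iv)^{-1}$, so each $S^\nu_{s_iv}$ is $\Gamma_0$-stable. Lemma~\ref{lem:rankone} then gives
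\[
\wt_{s_iv}Y(\be)=\wt_{s_iv}Y(R_i\be)=s_i\wt_vY(R_i\be),
\]
where the second equality holds because $Y(R_i\be)$ is stable under $s_i$. By induction,
\[
\wt_{v_j}Y(\be)=v_j\,|R_{i_j}\cdots R_{i_1}\be|.
\]

Now put $i=i_l$ and $\be'=R_{i_{l-1}}\cdots R_{i_1}\be$. Suppose that $\be'$ has $a$ unmatched minus signs and $b$ unmatched plus signs. Then $\langle\alpha_i,|\be'|\rangle=b-a$ and $|R_i\be'|=|\be'|+a\alpha_i^\vee$. Hence $|\be'|-s_i|R_i\be'|=b\alpha_i^\vee$. Applying $v_{l-1}$ gives the claim.
\end{proof}

\subsection{The Lusztig datum of \texorpdfstring{$Z_\tau$}{Z}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix $k$, and put $v_l=s_{i_1}\cdots s_{i_l}$ for the chosen word. The prefixes of $w_0$ that belong to level $k$ are the elements $w=v_lw_0^kw_0$. For these,
\[
wUw^{-1}=N_k\cdot v_lU_kv_l^{-1}.
\]
So $y\in S^\nu_w$ exactly when $\pi_k(y)$ lies in the semi-infinite orbit $S^\nu_{v_l}$ of $\Gr_k$.

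Let $\tau^j$ be as in Lemma~\ref{lem:proj}. The map $f_{\gamma^j}:X_\tau\to X_{\tau^j}$ is surjective, by Proposition~\ref{prop:irr}. So that lemma gives
\[
\wt_w(Z_\tau)=\wt_{v_l}(Z_{\tau^j})-\gamma^j,
\]
where the right side is computed in $\Gr_k$.

Write $\tau^j=\sigma\,\tau_{[k]}$, and let $\lambda'$ be the shape of $\sigma$. By Proposition~\ref{prop:dense}, $Z_{\tau^j}$ is the closure of $D_\sigma Y(\tau_{[k]})$. Here $D_\sigma\subset U_{k-1}(\cO)t^{\lambda'}$. No $\beta_l$ is a root of $G_{k-1}$, so $U_{k-1}\subset v_lU_kv_l^{-1}$. Therefore
\[
\wt_w(Z_\tau)=\lambda'-\gamma^j+\wt_{v_l}Y(\tau_{[k]}).
\]
The term $\lambda'-\gamma^j$ does not depend on $l$, and Lemma~\ref{lem:vertex} completes the proof.
\end{proof}

\begin{example}
For $GL_m$, the word at level $k$ is $(k,k-1,\dots,1)$. When we reach the index $a$, the letters that came from rows $a+1,\dots,k$ have all been moved to row $a+1$. They carry minus signs, and they precede the letters from row $a$, which carry plus signs. No sign is matched. So the datum at $z_a-z_{k+1}$ is the number of entries $k+1$ in row $a$, as in \cite{Dra}.

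For the tableau $(0,1)$ of Example~\ref{ex:so}, the word at level $2$ is $(2,1,2)$. The data at the roots $z_1-z_2$, $z_1$, $z_1+z_2$ are $0,0,1$.
\end{example}

\section{Generalized orbital varieties}\label{s:typeA}

Let $G=GL_m$, with the choices of Example~\ref{ex:gl}. Let $\lambda$ and $\mu$ be partitions of the same integer, where $\mu$ has exactly $m$ parts and $\lambda$ has at most $m$.

\subsection{The matrix strata}
We recall the setting of \cite{Dra}. The space $\TT_\mu\cap\n$ consists of the matrices $A$ obtained from the Jordan matrix of type $\mu$ by placing arbitrary entries $A_{ji}^1,\dots,A_{ji}^{\mu_i}$ in the last row of block $(j,i)$, for each $j<i$. Let $A^{(b)}$ be the top left submatrix of $A$ of size $\mu_1+\dots+\mu_b$. If a semi-standard Young tableau $\tau$ has Gelfand--Tsetlin pattern $(\lambda^{(1)},\dots,\lambda^{(m)})$, then
\[
X^\mat_\tau=\{A\in\TT_\mu\cap\n:A^{(b)}\text{ has Jordan type }\lambda^{(b)}\text{ for all }b\}.
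\]

Let $g(A)$ be the lower triangular matrix with diagonal entries $t^{\mu_i}$ and with $(i,j)$ entry $-\sum_cA_{ji}^ct^{c-1}$ for $i>j$. The Mirkovi\'c--Vybornov isomorphism $\psi(A)=g(A)L_0$ identifies the matrices of Jordan type $\lambda$ in $\TT_\mu\cap\n$ with $M^\lambda_\mu$ \cite{Dra,BDK}. If $g_b$ is the top left $b\times b$ block of $g(A)$, then $A^{(b)}$ is the transpose of the matrix of $t$ on $\cO^b/g_b\cO^b$ in the monomial basis.

We first compare the two notions of tableau. A word satisfying (T1) is determined by the numbers $n_{a,b}$ of its letters of level $b-1$ in row $a$, for $a<b$. Within a level, the rows weakly decrease. Put $\lambda^{(m)}=\lambda$ and $\lambda^{(b-1)}_a=\lambda^{(b)}_a-n_{a,b}$. Deleting all letters of level at least $b$ leaves a shape whose first $b$ coordinates are $\lambda^{(b)}$.

The letters of level $b-1$ are deleted from row $1$ first, then from row $2$, and so on. So (T2) says that $\lambda^{(b-1)}_a\ge\lambda^{(b)}_{a+1}$ for all $a<b$. Condition (T3) says that $|\lambda^{(b)}|=\mu_1+\dots+\mu_b$ for all $b$. Our tableaux are therefore the Gelfand--Tsetlin patterns of shape $\lambda$ and weight $\mu$.

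\begin{proof}[Proof of Corollary~\ref{cor:A}]
Suppose that $\psi(A)\in X_\tau$. By Lemma~\ref{lem:proj} with $k=b-1$, the matrix $g_b$ has elementary divisors $t^{\lambda^{(b)}_a}$. So $A\in X^\mat_\tau$. The $X_\tau$ cover $M^\lambda_\mu$ and the $X^\mat_\tau$ are disjoint. Hence $\psi(X^\mat_\tau)=X_\tau$.

We have $\omega_{m-1}=-z_m$, so $f_{\omega_{m-1}}$ sends $g(A)L_0$ to $g(A)t^{-z_m}L_0$. The new last column is $t^{\mu_m-1}$ times the last basis vector, and column operations then remove the coefficients $A^{\mu_m}_{jm}$. So $f_{\omega_{m-1}}$ corresponds to deleting the last row and column of $A$. This is the restriction map.

If $a=m$, then $\tau$ has no letter of level $m-1$, and the map is the isomorphism given by $t^{\omega_{m-1}}$. If $a<m$, then Proposition~\ref{prop:irr} applies with $e=z_a$ and $e'=z_{a'}$ for some $a'\ge a$. Identify $F$ with the projective space of linear forms $[\xi_1:\dots:\xi_m]$ on $\CC^m$. Let $c$ be the largest index with $\nu_c=\nu_a$. The fibre is
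\[
\{\xi_1=\dots=\xi_{a-1}=0,\quad(\xi_a,\dots,\xi_c)\ne0,\quad\xi_{a'}\ne0\}.
\]
This is $\CC^{m-a}$ if $a'\le c$, and $\CC^{m-a}\setminus\CC^{m-c-1}$ if $a'>c$. The two examples below prove the last assertion.
\end{proof}

\subsection{Two counterexamples}

\begin{example}
Let $\tau$ have rows $14$, $25$ and $3$. Then $X^\mat_\tau$ is the space of linearly independent pairs $(v,w)$ in $\CC^3$, and the restriction map is $(v,w)\mapsto v\in\CC^3\setminus\{0\}$. A section $v\mapsto w(v)$ would extend to a polynomial map on $\CC^3$. The locus where the $3\times2$ matrix $(v,w(v))$ has rank at most $1$ contains $0$ and has codimension at most $2$. So it contains some $v\ne0$, which is a contradiction. The fibration has no section, and it is therefore not trivial.
\end{example}

\begin{example}
Let $\tau$ have rows $13$, $2$ and $4$. The closure of $X^\mat_\tau$ is the cone of $2\times2$ matrices of determinant zero, which is singular. The closure of $X^\mat_{\tau-\boxed{\scriptstyle 4}}$ is $\CC^2$. So the first closure is not the product of the second with an affine space.
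\end{example}

\section{Types \texorpdfstring{$E_8$, $F_4$ and $G_2$}{E8, F4 and G2}}

Let $G$ be simple of one of these types. Every coefficient of the highest root $\theta$ is then at least $2$. Let $\mathfrak b=\operatorname{Lie}B$ and $\n=\operatorname{Lie}U$, let $E_\beta$ denote root vectors, and let $\OO=G\cdot E_\theta$ be the minimal nilpotent orbit.

\subsection{The minimal orbit}
The next lemma is well known; compare \cite{NP,MOV}.

\begin{lemma}\label{lem:min}
$M^{\theta^\vee}_0\cong\OO\cap\n$.
\end{lemma}

\begin{proof}
Let $G_1[t^{-1}]$ be the kernel of the evaluation $G(\CC[t^{-1}])\to G$ at $t=\infty$. Its orbit through $L_0$ identifies it with an open subset $\mathcal U$ of $\Gr$, in which $S^0_-$ corresponds to $U_-(\cK)\cap G_1[t^{-1}]$.

The map $x\mapsto\exp(t^{-1}x)L_0$ is a closed embedding of $\overline\OO=\OO\cup\{0\}$ in $\mathcal U$. By a computation in $SL_2$, it sends $\OO$ into $\Gr^{\theta^\vee}$. Since $\dim\OO=\langle2\rho,\theta^\vee\rangle=\dim\Gr^{\theta^\vee}$, it identifies $\OO$ with $\Gr^{\theta^\vee}\cap\,\mathcal U$. So $M^{\theta^\vee}_0\cong\OO\cap\operatorname{Lie}U_-$. Now conjugate by $w_0$.
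\end{proof}

\subsection{A point singular on every component}

\begin{proposition}\label{prop:sing}
Every irreducible component of $\OO\cap\n$ contains $E_\theta$ and is singular there.
\end{proposition}

\begin{proof}
By the Bruhat decomposition, the $B$-orbits in $\OO$ are the $BE_\beta$ for long roots $\beta$. Those with $\beta>0$ make up $\OO\cap\n$. Every nonempty closed $B$-stable subset of $\OO$ is a cone, and it contains $E_\theta$ by Borel's fixed point theorem.

Let $\beta$ be a long positive root. Suppose that $\alpha'\ne\beta$ is simple and $(\beta,\alpha')>0$. Then $s_{\alpha'}\beta$ is a long positive root of smaller height, and we call $\beta\to s_{\alpha'}\beta$ a descent. The two roots are the ends of an $\alpha'$-string. Applying the root subgroup for $\alpha'$ therefore shows that $E_\beta\in\overline{BE_{s_{\alpha'}\beta}}$.

Every non-simple $\beta$ has a descent. So each component of $\OO\cap\n$ is the closure $Y$ in $\OO$ of $BE_\alpha$, for some long simple root $\alpha$. Let $c(\beta)$ denote the coefficient of $\alpha$ in $\beta$.

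We claim that a long root $\beta\ne\alpha$ with $c(\beta)>0$ has a descent that keeps $c$ positive. This is clear if $(\beta,\alpha')>0$ for some simple $\alpha'\ne\alpha$. Otherwise
\[
(\beta,\beta)\le c(\beta)(\beta,\alpha)=\tfrac12c(\beta)(\beta,\beta),
\]
so $c(\beta)\ge2$, and $s_\alpha\beta=\beta-\alpha$ will do. Thus there is a chain of descents from $\theta$ to $\alpha$ along which $c>0$. The root vectors along this chain lie in $Y$.

Since $c(\theta)\ge2$, the chain contains a step from $\beta+\alpha$ to $\beta$, with both roots long. We have $E_\alpha,E_\beta\in Y$. Apply the root subgroup for $\beta$ to the first vector, and that for $\alpha$ to the second. As $Y$ is a closed cone in $\OO$, it contains all nonzero vectors in the planes $\langle E_\alpha,E_{\alpha+\beta}\rangle$ and $\langle E_\beta,E_{\alpha+\beta}\rangle$. So the Zariski tangent space of $Y$ at $E_{\alpha+\beta}$ contains $E_\alpha$ and $E_\beta$.

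These two vectors are nonzero multiples of $[E_{-\beta},E_{\alpha+\beta}]$ and $[E_{-\alpha},E_{\alpha+\beta}]$. Let $\kappa$ be the Killing form. The Kirillov--Kostant form of $\OO$ pairs the two vectors to a nonzero multiple of
\[
\kappa(E_{\alpha+\beta},[E_{-\beta},E_{-\alpha}])\ne0 .
\]
On the other hand, this form vanishes on $BE_\alpha$, because $\kappa(\n,[\mathfrak b,\mathfrak b])=0$. So it vanishes on the whole smooth locus of $Y$. Hence $Y$ is singular at $E_{\alpha+\beta}$. The singular locus of $Y$ is closed, $B$-stable and nonempty, so it contains $E_\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If (a) holds, the set of all simple roots has an admissible enumeration, and Theorem~\ref{thm:A} gives (b). If (b) holds, the closure of each piece is an irreducible component, and the piece is open in it. This gives (c).

Finally, suppose that (a) fails. The adjoint group of $G$ is a product of simple groups, and its affine Grassmannian is the corresponding product. Let $\theta$ be the highest root of a factor of type $E_8$, $F_4$ or $G_2$. By Lemma~\ref{lem:min} and Proposition~\ref{prop:sing}, condition (c) fails for $M^{\theta^\vee}_0$.
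\end{proof}

\end{document}
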